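# A short proof of synchronization for mobile data assimilation in the 2D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Bradshaw and Jolly proved that nudging through a rapidly moving observation window recovers a solution of the periodic 2D Navier–Stokes equations exponentially fast. We prove their convergence estimate in about a page, by comparing the error with its time average over one cycle of the window. The argument needs no cut-off functions, local energy identity, enstrophy estimate or case distinction. It also allows a cycle time of order $1/(\mu G)$ in place of $\mu^{-1}e^{-CG^2}$, where $\mu$ is the nudging gain and $G$ is the Grashof number.

## 1. Introduction

### 1.1 Setting

Let $\Omega$ be the square torus of side $L$. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2(\Omega;\mathbb R^2)$. Let $H\subset L^2$ be the space of mean-zero, divergence-free fields, let $\mathbb P$ be the orthogonal projection onto $H$, and let $V=H\cap H^1$. The Poincaré and Ladyzhenskaya inequalities are
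$$
\|g\|\le \lambda_1^{-1/2}\|\nabla g\|,\qquad \|g\|_{L^4}^2\le C_L^2\|g\|\,\|\nabla g\|\qquad(g\in V). \tag{1}
$$
On $V$, the form $b(p,q,g)=\int_\Omega (p\cdot\nabla q)\cdot g\,dx$ is antisymmetric in $q$ and $g$. Hence
$$
b(p,q,q)=0,\qquad |b(p,q,g)|\le\|p\|_{L^4}\|q\|_{L^4}\|\nabla g\|. \tag{2}
$$

A *strong solution* is one that lies in $C([0,T];V)\cap L^2(0,T;H^2)\cap H^1(0,T;H)$ for every $T$. Let $f\in L^\infty(0,\infty;H)$, and let $u$ be a strong solution of
$$
\partial_tu-\nu\Delta u+\mathbb P(u\cdot\nabla u)=f.
$$
Put $G=2\nu^{-2}\lambda_1^{-1}\limsup_{t\to\infty}\|f(t)\|$. It is a standing assumption of [BBJ, (2.2)] that the classical large-time bounds on $u$ hold from $t=0$. We need only one of them:
$$
\|\nabla u(t)\|\le\nu\lambda_1^{1/2}G\qquad(t\ge0). \tag{3}
$$
The nudged equation is
$$
\partial_tv-\nu\Delta v+\mathbb P(v\cdot\nabla v)=f-\mu\,\mathbb P I_t(v-u). \tag{4}
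$$

In the scheme of [BBJ], $\Omega$ is divided into $N^2$ squares of side $\ell=L/N$, where $N\geq2$. Each square is enlarged to a concentric *window* $W_i$ of side $3\ell/2$, which is a union of cells of a grid of mesh $h$. During each cycle $[n\tau,(n+1)\tau]$, the windows are observed in turn, each for a time $\tau/N^2$.

Let $R_t$ be multiplication by the indicator function of the window observed at time $t$. The linear interpolant $I_t$ is supported in that window and satisfies the bounds [BBJ, (1.3), (1.4)], which define the constant $C_I$. In particular,
$$
I_tg=R_tI_tg,\qquad \|I_tg\|\le C_I\|g\|,\qquad \|R_tg-I_tg\|\le C_Ih\|\nabla g\|\qquad(g\in V). \tag{5}
$$
We use nothing else about $I_t$. For volume elements, $I_t=R_tQ_h$, where $Q_h$ replaces a field by its average on each cell. Then (5) holds with $C_I=1$ by the Poincaré inequality on each cell. Section 4 discusses the mean-value correction in the formula of [BBJ].

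### 1.2 The known result

**Theorem A** (Biswas–Bradshaw–Jolly [BBJ, Theorem 1.1]). *Equation (4) is well posed, with a unique strong solution. Let $v(0)=0$, $c_*>0$ and $c_0>1$, and suppose that*
$$
\mu\ge\max\big\{\nu\lambda_1G^2,\ c_0N^2(4C_L^4\nu\lambda_1G^2+c_*)\big\},
$$
$$
h\le\min\Big\{\frac{\nu\lambda_1^{1/2}}{4C_I\mu},\ \sqrt{\frac{\nu}{2C_I^2\mu}}\Big\},
\qquad
\tau\le\frac{\kappa}{\mu}\,e^{-2C_L^4(G^2+2)}.
$$
*Then*
$$
\|u(t)-v(t)\|^2\le e^{C_L^4}\nu^2G^2e^{-c_*t/2}\qquad(t\ge0).
$$

In [BBJ], $\kappa>0$ is a constant depending on $c_*,c_0,\lambda_1,\nu,C_L,C_I,N,L$ and a cut-off function. We prove the theorem with
$$
\kappa=\min\Big\{C_L^4,\ \frac1{16(1+C_I)N^2}\Big\}. \tag{6}
$$

For fixed observations covering the whole domain, synchronization is due to Azouani, Olson and Titi [AOT]. Recovery up to a prescribed error from one fixed window was proved in [BBJ0], under an analyticity assumption. Moving observers were studied numerically in [LV, BBJ0, FLV].

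The only proof of Theorem A that I know is the original one, which has six lemmas. It controls the Dirichlet quotient of the error, using an enstrophy estimate and a lower bound on the energy. It then uses a partition of unity and a local energy identity to show that a window carrying a large share of the error keeps doing so for one cycle. Finally, it splits the time axis according to the size of the Dirichlet quotient and joins two different decay estimates.

### 1.3 What is new

We replace those steps by one observation. A *time-independent* field is seen in full during a cycle, and the equation forces the error to stay close to its time average over a short cycle. The geometry of the windows plays no further role, so the argument proves a more general statement.

**Theorem B.** *Assume (3). Let $R_t$ be orthogonal projections on $L^2$, and let $I_t:H\to L^2$ be bounded linear operators satisfying (5), both strongly measurable in $t$. Suppose that for some $\theta\in(0,1]$ and every cycle $J=[n\tau,(n+1)\tau]$, $n=0,1,\dots$,*
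$$
\frac1\tau\int_J\|R_tg\|^2\,dt\ge\theta\|g\|^2\qquad\text{for each fixed } g\in V. \tag{7}
$$
*Let $v$ be a strong solution of (4). Put $w=u-v$ and $K=1+2C_L^2\big(G+\|w(0)\|/\nu\big)$. If $c_*>0$ and*
$$
\theta\mu\ge4C_L^4\nu\lambda_1G^2+c_*,\qquad 2\mu C_I^2h^2\le\nu, \tag{8}
$$
$$
4K\mu\tau\le1,\qquad 16(1+C_I)\mu\tau\le\theta, \tag{9}
$$
*then*
$$
\|w(t)\|^2\le e^{\mu\tau}\|w(0)\|^2e^{-c_*t/2}\qquad(t\ge0).
$$

For the scheme of [BBJ], (7) holds with $\theta=N^{-2}$. Besides being shorter, the proof gives four improvements.

* **Cycle time.** For fixed $N$ and large $G$, it suffices that $\tau\lesssim1/(\mu G)$. The exponential factor disappears.
* **Resolution.** The condition $h\le\nu\lambda_1^{1/2}/(4C_I\mu)$ is not needed. Only $h\lesssim\sqrt{\nu/\mu}$ remains.
* **Gain.** We obtain the factor $N^2$ stated in Theorem A. The argument in the arXiv version of [BBJ] uses its condition (C9), which has $N^4$.
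* **Motion.** Condition (7) holds for any measurable family of windows that observes each point for a fraction at least $\theta$ of each cycle. The windows may move continuously, and the route may change from cycle to cycle.

The ingredients are classical. Step 1 below is the energy estimate of [AOT]. Step 2 bounds time increments by testing the equation, as in compactness arguments for evolution equations. Deriving decay from an inequality over a time interval, under a "persistent excitation" condition such as (7), is familiar in control theory [HST]. A similar scheme is used for kinetic equations in [AAMN]. The principle that one rapidly switching device can imitate many fixed ones was used for actuators in linear parabolic equations in [AKR]. No result of these papers is needed below.

## 2. Proof of Theorem B

Set $z=e^{c_*t/4}w$. Subtract the equations for $u$ and $v$, and multiply by $e^{c_*t/4}$. For almost every $t$ and all $g\in V$,
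$$
\langle z',g\rangle+\nu\langle\nabla z,\nabla g\rangle+b(z,u,g)+b(u,z,g)-b(w,z,g)+\mu\langle I_tz,g\rangle=\frac{c_*}4\langle z,g\rangle. \tag{10}
$$

**Step 1: the energy inequality.** By (1), (3) and Young's inequality,
$$
|b(z,u,z)|\le C_L^2\|\nabla u\|\,\|z\|\,\|\nabla z\|\le\frac\nu4\|\nabla z\|^2+C_L^4\nu\lambda_1G^2\|z\|^2.
$$
By (5) and (8),
$$
\mu\langle I_tz,z\rangle=\mu\langle I_tz,R_tz\rangle
\ge\frac\mu2\|R_tz\|^2-\frac\mu2\|R_tz-I_tz\|^2
\ge\frac\mu2\|R_tz\|^2-\frac\nu4\|\nabla z\|^2.
$$
Take $g=z$ in (10). The terms $b(u,z,z)$ and $b(w,z,z)$ vanish, and (8) gives
$$
\frac d{dt}\|z\|^2+\nu\|\nabla z\|^2+\mu\|R_tz\|^2
\le\Big(2C_L^4\nu\lambda_1G^2+\frac{c_*}2\Big)\|z\|^2
\le\frac{\theta\mu}2\|z\|^2. \tag{11}
$$

We prove by induction that $\|z(n\tau)\|\le\|w(0)\|$ for every $n$. This is clear for $n=0$. If it holds for $n$, then (11) gives
$$
\|z(t)\|^2\le e^{\mu\tau}\|w(0)\|^2\qquad\text{for } t\in J=[n\tau,(n+1)\tau]. \tag{12}
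$$
This is the conclusion of the theorem on $J$. It therefore remains only to show that $\|z((n+1)\tau)\|\le\|z(n\tau)\|$.

**Step 2: $z$ is close to its time average $\bar z=\tau^{-1}\int_Jz\,dt$.** By (9) and (12), $\|w\|\le\|z\|\le2\|w(0)\|$ on $J$. Since $w$ is a scalar multiple of $z$ at each time, (1) and (3) give
$$
\|u\|_{L^4}\|z\|_{L^4}\le C_L^2\nu G\|\nabla z\|,\qquad
\|w\|_{L^4}\|z\|_{L^4}\le C_L^2\|w\|\,\|\nabla z\|\le2C_L^2\|w(0)\|\,\|\nabla z\|.
$$
Insert these bounds into (10), using (2) and $c_*\le\mu$. Almost everywhere on $J$,
$$
|\langle z',g\rangle|\le K\nu\|\nabla z\|\,\|\nabla g\|+(1+C_I)\mu\|z\|\,\|g\|\qquad\text{for all } g\in V.
$$
Fix $s,t\in J$, take the fixed test field $g=z(t)$, and integrate between $s$ and $t$:
$$
\langle z(t)-z(s),z(t)\rangle\le K\nu\|\nabla z(t)\|\int_J\|\nabla z\|+(1+C_I)\mu\|z(t)\|\int_J\|z\|.
$$
Now average over $s\in J$, integrate over $t\in J$, and apply the Cauchy–Schwarz inequality. Since $\int_J\langle z-\bar z,\bar z\rangle=0$, we get
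$$
\int_J\|z-\bar z\|^2=\int_J\langle z-\bar z,z\rangle\le\tau\int_J\Big(K\nu\|\nabla z\|^2+(1+C_I)\mu\|z\|^2\Big).
$$
By (9), this implies
$$
4\mu\int_J\|z-\bar z\|^2\le\nu\int_J\|\nabla z\|^2+\frac{\theta\mu}4\int_J\|z\|^2. \tag{13}
$$

**Step 3: the time average is observed.** The field $\bar z\in V$ does not depend on time, so (7) applies to it. Using $\|R_t\bar z\|\le\|R_tz\|+\|z-\bar z\|$ and $(x+y)^2\le\frac43x^2+4y^2$, we find
$$
\theta\int_J\|\bar z\|^2\le\int_J\|R_t\bar z\|^2\le\frac43\int_J\|R_tz\|^2+4\int_J\|z-\bar z\|^2.
$$
Since $\int_J\|z\|^2=\int_J\|\bar z\|^2+\int_J\|z-\bar z\|^2$ and $\theta\le1$, it follows that
$$
\theta\int_J\|z\|^2\le\frac43\int_J\|R_tz\|^2+5\int_J\|z-\bar z\|^2.
$$
Multiply by $3\mu/4$, bound the last term by (13), and rearrange:
$$
\frac{\theta\mu}2\int_J\|z\|^2\le\int_J\Big(\nu\|\nabla z\|^2+\mu\|R_tz\|^2\Big).
$$
Integrating (11) over $J$ now gives $\|z((n+1)\tau)\|\le\|z(n\tau)\|$. This completes the induction. $\qquad\blacksquare$

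## 3. Proof of Theorem A

**Convergence.** The windows cover $\Omega$, so
$$
\frac1\tau\int_J\|R_tg\|^2\,dt=\frac1{N^2}\sum_i\|g\|_{L^2(W_i)}^2\ge\frac1{N^2}\|g\|^2.
$$
Thus (7) holds with $\theta=N^{-2}$, and the hypotheses on $\mu$ and $h$ imply (8).

Since $v(0)=0$, (1) and (3) give $\|w(0)\|\le\nu G$. Therefore
$$
K\le1+4C_L^2G\le3+2C_L^4G^2\le3e^{2C_L^4G^2}.
$$
With $\kappa$ as in (6), the hypothesis on $\tau$ gives $4K\mu\tau\le12\kappa\le1$ and $\mu\tau\le\kappa$. Hence (9) holds and $\mu\tau\le C_L^4$. Theorem B yields
$$
\|w(t)\|^2\le e^{C_L^4}\nu^2G^2e^{-c_*t/2}.
$$

**Well-posedness.** This is the standard Galerkin argument for a bounded linear feedback (compare [AOT] and [Ga, Proposition 2.1]). It is omitted in [BBJ], and we include it for completeness. It applies to any $v(0)\in V$, with no condition on $\mu$, $h$ or $\tau$.

For $p\in V\cap H^2$ and $q\in V$, we have
$$
b(p,p,\Delta p)=0,\qquad \|p\cdot\nabla q\|+\|q\cdot\nabla p\|\le C\|\Delta p\|\,\|\nabla q\|. \tag{14}
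$$
The identity is the classical cancellation on the two-dimensional torus [T]. The inequality follows from $H^2\subset L^\infty$ and $H^1\subset L^4$.

Let $v_m$ be the Fourier–Galerkin approximations of (4). Testing with $-\Delta v_m$ gives
$$
\frac d{dt}\|\nabla v_m\|^2+\nu\|\Delta v_m\|^2\le\nu^{-1}\|f+\mu I_t(u-v_m)\|^2\le C\big(1+\|\nabla v_m\|^2\big),
$$
with $C$ independent of $m$. Hence the $v_m$ exist globally and are bounded in $L^\infty(0,T;V)\cap L^2(0,T;H^2)$ for each $T$. By (14) and the equation, they are also bounded in $H^1(0,T;H)$.

A subsequence converges weak-$*$ in these spaces and, by the Aubin–Lions lemma, strongly in $L^2(0,T;V)$. This suffices to pass to the limit in the quadratic term and in the bounded linear feedback. The limit lies in $L^2(0,T;H^2)\cap H^1(0,T;H)\subset C([0,T];V)$, so it is a strong solution with the given initial value.

If $v$ and $\tilde v$ are two strong solutions and $d=v-\tilde v$, testing the equation for $d$ with $-\Delta d$ gives
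$$
\frac d{dt}\|\nabla d\|^2\le\nu^{-1}\|d\cdot\nabla v+\tilde v\cdot\nabla d+\mu I_td\|^2
\le C\big(1+\|\Delta v\|^2+\|\Delta\tilde v\|^2\big)\|\nabla d\|^2.
$$
The coefficient is locally integrable in time. Grönwall's inequality gives uniqueness and continuous dependence on the initial value in $V$. $\qquad\blacksquare$

## 4. A remark on the interpolant

The formula for $I_t$ in [BBJ] is $R_tQ_hg$ minus a term that is constant on the window and proportional to $\sum_j\int_{S_j}g$, where the $S_j$ are grid cells. If the sum runs over all cells, this term vanishes on $H$, and the operator is the one described in Section 1.1. If the sum runs only over the window, the inequality [BBJ, (1.4)] defining $C_I$ fails for fields equal to a nonzero constant there. The first reading is therefore the one consistent with the constants in Theorem A.

One may nevertheless want to subtract the window mean, and Theorem B covers that variant too. Let $m_i$ be the mean of $g$ over $W_i$. While $W_i$ is observed, put
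$$
R_tg=\mathbf 1_{W_i}(g-m_i),\qquad I_t=R_tQ_h.
$$
Then $R_t$ is an orthogonal projection and (5) holds with $C_I=1$. We check that (7) holds with $\theta=1/(2N^4)$.

Index the windows by $i\in(\mathbb Z/N\mathbb Z)^2$. Put $E_i=\|g-m_i\|_{L^2(W_i)}^2$ and $E=\sum_iE_i$, and let $m$ be the average of the $m_i$. Adjacent windows overlap in area at least $\frac34\ell^2$, so
$$
\tfrac34\ell^2|m_{i+e_k}-m_i|^2\le2(E_i+E_{i+e_k})\qquad(k=1,2).
$$
The discrete Laplacian on $(\mathbb Z/N\mathbb Z)^2$ has spectral gap $4\sin^2(\pi/N)\ge16/N^2$. Summing over $i$ and $k$ therefore gives $\ell^2\sum_i|m_i-m|^2\le\frac23N^2E$. For mean-zero $g$, splitting $\Omega$ into the $N^2$ squares of side $\ell$ yields
$$
\|g\|^2\le\|g-m\|^2\le2E+2\ell^2\sum_i|m_i-m|^2\le2N^2E.
$$
The left side of (7) equals $E/N^2$, which proves the claim.
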